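\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}

\title{Randomized Sampling of Pulse Streams Is Stable at the Rate of Innovation, and Deterministic Sampling Is Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stream of $L$ pulses of known shape and real amplitudes has $2L$ degrees of freedom. We ask whether it can be recovered stably from exactly $2L$ linear samples when $L$ is large. The answer depends on whether the sampling waveforms may be random. For every fixed choice of $2L$ real waveforms and every decoder, we prove that the noise is amplified on some stream by at least $(R/(5\sqrt{\ln R}))^{2L-1}$, where $R\ge 9$ is the ratio of the mean pulse spacing to the minimal one. This holds even if the pulses are far apart. We then construct $2L$ random waveforms whose noise amplification is only polynomial in the length of the observation window, with an exponent independent of $L$ and of the pulse shape. The guarantee holds for each given stream of well-separated pulses, with high probability, whatever its amplitudes and however its pulses are grouped in bursts. The construction extends to infinite streams. For complex amplitudes it uses $3L$ real samples, one per degree of freedom, whereas fixed waveforms need $4L$.
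\end{abstract}

\section{Introduction}
A signal made of a few short pulses has a large bandwidth but few parameters. The theory of finite rate of innovation (FRI) \cite{VMB} aims to sample such a signal at the rate at which its parameters arrive. For $L$ pulses in each period of length $T$, this rate is $2L/T$.

Single-channel schemes with compactly supported kernels treat infinite streams, but at higher rates \cite{DVB,TEF}. Gedalyahu, Tur and Eldar \cite{GTE} reached the rate $2L/T$ with a bank of mixers and integrators. Their stated goal was a minimal-rate scheme for arbitrary pulses that remains stable at high model orders. They proved exact recovery and examined stability by simulation.

Stability at the minimal rate has since been understood mainly for consecutive Fourier coefficients. There the worst-case noise amplification grows exponentially with the number of pulses that can gather in a burst \cite{Donoho,DN,BGY,HL}. Random measurements avoid this growth, but the known guarantees use more samples than parameters \cite{TBSR,PKP,EW,WV}. As far as we know, it has remained open whether some other choice of $2L$ waveforms is stable.

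Our first result rules out all fixed real waveforms. Let $\Delta$ be the minimal distance between pulses, measured in pulse widths, and let $R=T/(L\Delta)$. Every fixed scheme with $2L$ real channels amplifies noise by at least
\[
\big(R/(5\sqrt{\ln R})\big)^{2L-1}.
\]
The exponent $2L-1$ is the one known for Fourier samples, so no redesign of the waveforms can lower it.

Our main result is that randomization removes this obstacle without a single additional sample. We construct $2L$ random waveforms for which each given stream is recovered with noise amplification
\[
(C_0T)^{\beta},
\]
except with probability $\Delta_0/\Delta+1/T$. Here $\beta$ and $\Delta_0$ are absolute constants, and $C_0$ depends only on the pulse and on $\Delta$. At fixed $R$ and $\Delta$, the amplification thus drops from exponential to polynomial in $L$. The number of samples cannot be reduced, and a power of $R$ cannot be avoided.

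These are results about fundamental limits. Our decoder is a constrained least-squares search, which we do not know how to perform in polynomial time. The constants $\beta$ and $\Delta_0$ are large and have not been optimized.

The paper is organized as follows. Section~\ref{sec:finite} formulates the problem and proves the lower bound. Section~\ref{sec:random} develops the random waveforms. Section~\ref{sec:infinite} treats infinite streams, complex amplitudes and common delays. Section~\ref{sec:related} compares the results with earlier work.

\section{Finite Streams of Pulses}\label{sec:finite}
\subsection{Problem Formulation}
Vectors and matrices are set in bold. The symbol $\|\cdot\|$ stands for the Euclidean, $L_2$ or operator norm. We measure time in pulse widths. The pulse $h$ is real, has unit energy, is supported in $[-\frac12,\frac12]$, and belongs to the Sobolev space $H^1(\mathbb R)$. Nothing else is assumed about its shape or spectrum. We write $h_t(u)=h(u-t)$.

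Let $\mathcal X$ be the set of streams
\begin{equation}\label{eq:model}
x=\sum_l a_lh_{t_l},\qquad a_l\in\mathbb R\setminus\{0\},\quad t_l\in[\tfrac12,T-\tfrac12],
\end{equation}
with at most $L$ pulses whose delays are at least $\Delta\ge2$ apart. We assume $R=T/(L\Delta)\ge1$.

As in \cite{GTE}, a scheme with $p$ channels multiplies $x$ by waveforms $s_1,\dots,s_p$ and integrates over $[0,T]$. The samples form a vector $\bA x$, with entries $\langle s_i,x\rangle$. We take the waveforms to be real and orthonormal. This fixes the gain of the scheme, and white noise at its input gives white noise of the same level in the samples.

A decoder $\mathcal D$ is any map from $\mathbb R^p$ to signals. We say that the scheme \emph{recovers $x$ with amplification $\kappa$} if
\begin{equation}\label{eq:def}
\|\mathcal D(\bA x+\be)-x\|\le\kappa\|\be\|\quad\text{for all }\be\in\mathbb R^p .
\end{equation}
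In particular, recovery is exact when there is no noise. If \eqref{eq:def} holds for both $x$ and $x'$, then decoding the midpoint of their samples gives
\begin{equation}\label{eq:pair}
\|x-x'\|\le\kappa\|\bA x-\bA x'\|.
\end{equation}
A \emph{fixed} scheme must satisfy \eqref{eq:def} for all $x\in\mathcal X$. In a \emph{random} scheme the waveforms and the decoder are drawn independently of $x$, and \eqref{eq:def} must hold with high probability for each $x$. The noise may depend on the waveforms in both cases.

The error in \eqref{eq:def} controls amplitudes and delays, because
\begin{equation}\label{eq:equiv}
\|ah_t-a'h_{t'}\|\asymp|a-a'|+|a|\min(1,|t-t'|),
\end{equation}
with constants depending only on $h$. For $|t-t'|\ge1$ the pulses are orthogonal and this is clear. For $|t-t'|\le1$, expand the difference in the pair $h_{t'}$, $(h_t-h_{t'})/(t-t')$. This pair depends continuously on $(t,t')$, since $h\in H^1(\mathbb R)$. It is linearly independent, also in the limit $t=t'$. Compactness gives \eqref{eq:equiv}. The same argument shows that the unit vectors in $\operatorname{span}(h_t,h_{t'})$, for bounded $t,t'$, form a relatively compact subset of $L_2$.

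\subsection{Relation to Total Positivity}
Consider a fixed scheme with $N=2L$ channels and amplification $\kappa<\infty$. By \eqref{eq:pair}, $\kappa\ge1$. The samples of a single pulse trace a continuous curve $\bgam(t)=\bA h_t$, with $\|\bgam(t)\|\le1$.

Take $t_1<\dots<t_N$ with gaps of at least $\Delta/2$. The odd and the even indices define two streams in $\mathcal X$, and the $N$ pulses are orthonormal. Hence \eqref{eq:pair} gives
\begin{equation}\label{eq:margin}
\Big\|\sum_i a_i\bgam(t_i)\Big\|\ge\|\ba\|/\kappa .
\end{equation}
So $\det[\bgam(t_1),\dots,\bgam(t_N)]$ never vanishes. These tuples form a convex set, and the determinant therefore has a constant sign. We may assume that it is positive.

Now restrict the delays to a grid of spacing $\Delta/2$, with $n=\lfloor2(T-1)/\Delta\rfloor+1$ points numbered from $1$ to $n$. Let $d(S)>0$ be the determinant for a set $S$ of $N$ grid points, taken in increasing order. If $S'$ is obtained from $S$ by exchanging one point, then Cramer's rule and \eqref{eq:margin} give
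\begin{equation}\label{eq:exchange}
|\ln d(S')-\ln d(S)|\le\ln\kappa .
\end{equation}

\subsection{Noise Amplification of Fixed Waveforms}
We show that positive determinants cannot vary as slowly as \eqref{eq:exchange} demands unless $\kappa$ is exponentially large. Consider sets made of two bursts,
\[
F_k(a,b)=d\big([a,a+k)\cup[b,b+N-k)\big),
\]
where the intervals consist of integers. Let $1\le k<N$. Apply the three-term Pl\"ucker relation to the four points $a<a+k<b<b+N-k$, with the $N-2$ points in $(a,a+k)\cup(b,b+N-k)$ held fixed. The result is
\begin{equation}\label{eq:plucker}
\frac{F_k(a,b)\,F_k(a+1,b+1)}{F_k(a,b+1)\,F_k(a+1,b)}=1+X_k(a,b),
\end{equation}
where
\[
X_k(a,b)=\frac{F_{k+1}(a,b+1)\,F_{k-1}(a+1,b)}{F_k(a,b+1)\,F_k(a+1,b)}>0 .
\]

Assume $R\ge9$ and put $m=\lfloor n/2\rfloor-N$. Then $m\ge T/\Delta-1-N$, so that $m/N\ge R/2-3/2\ge R/3$. We average the quantities $X_k(a-k,b+k)$ over
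\[
1\le k<N,\qquad N\le a<N+m\le b<N+2m .
\]
All the points involved lie on the grid. Write $\ln\kappa=(N-1)u$, with $u\ge0$.

First fix $k$ and sum the logarithm of \eqref{eq:plucker} over $a$ and $b$. The sum telescopes to four corner terms. They can be grouped into two differences, each involving $\min(k,N-k)$ exchanges or fewer. By \eqref{eq:exchange} the sum is at most $N\ln\kappa$. Hence the average of $\ln(1+X)$ is at most $N\ln\kappa/m^2\le9u/R^2$.

Next fix $a$ and $b$. Let $g_k=\ln(F_{k+1}/F_k)$. This ratio involves a single exchange, so $|g_k|\le\ln\kappa$. We have
\[
\ln X_k(a,b)=g_k(a,b+1)-g_{k-1}(a+1,b).
\]
The sum of $\ln X_k(a-k,b+k)$ over $k$ therefore telescopes, and is at least $-2\ln\kappa$. Hence the average of $\ln X$ is at least $-2u$.

The function $v\mapsto\ln(1+e^v)$ is convex and increasing. By Jensen's inequality,
\[
\tfrac12e^{-2u}\le\ln(1+e^{-2u})\le 9u/R^2 .
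\]
Thus either $u\ge\ln R$, or $e^{2u}\ge R^2/(18\ln R)$. We have proved the following.

\begin{theorem}\label{thm:fixed}
Let $\Delta\ge2$ and $R\ge9$. If a fixed scheme with $2L$ real channels recovers every $x\in\mathcal X$ with amplification $\kappa$, then
\[
\kappa\ge\Big(\frac{R}{5\sqrt{\ln R}}\Big)^{2L-1}.
\]
\end{theorem}

The proof uses only pulses that are $\Delta/2$ apart, where $\Delta$ may be as large as we like. The instability is thus caused by the sampling, and not by pulses that are hard to distinguish in the analog signal.

\section{Random Modulation Waveforms}\label{sec:random}
With $2L$ samples, every choice of $L$ short ranges of delays gives a $2L$-dimensional patch in $\mathbb R^{2L}$. There are exponentially many patches, and they must not overlap. Our plan is to make them thin. We cut the time axis at random, and design a curve that almost stands still inside each cell and moves quickly only near the cuts. Most pulses of a given stream miss the cuts, and the decoder considers only streams with this property.

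We allow $p=2L+r$ channels, with $0\le r\le L$. The case of main interest is $r=0$. From now on, $C$ denotes positive constants that depend only on $h$ and $\Delta$.

\subsection{Choice of Parameters}
Let $H(z)=\int h(u)e^{zu}\,du$. There is an absolute constant $B_0\ge1$ such that, for all large $\lambda_0$, some $\lambda\in[\lambda_0,2\lambda_0]$ satisfies
\begin{equation}\label{eq:minmod}
|H(\lambda)|\ge e^{-B_0\lambda},\qquad |H(-\lambda)|\ge e^{-B_0\lambda}.
\end{equation}
This follows from the minimum modulus theorem \cite[Ch.~I, Thm.~11]{Levin}. It states that if $F$ is entire, $F(0)=1$ and $0<\eta<1$, then
\[
\ln|F(z)|\ge-\Big(2+\ln\frac{3e}{2\eta}\Big)\ln\max_{|w|=2e\varrho}|F(w)|
\]
for $|z|\le\varrho$, outside discs whose radii sum to at most $4\eta\varrho$. Apply it to $H(z)H(-z)$ divided by its lowest-order Taylor term, with $\varrho=2\lambda_0$ and $\eta=1/20$. The discs cannot cover $[\lambda_0,2\lambda_0]$, and $|H(z)|\le e^{|z|/2}$, so \eqref{eq:minmod} follows.

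Define the absolute constants
\[
B=B_0+13,\qquad D=41B,\qquad \Delta_0=512D,
\]
and assume $\Delta\ge\Delta_0$. Take $\lambda_0=\ln(C_0T)$, where $C_0=C_0(h,\Delta)$ is large. Choose $\lambda$ as in \eqref{eq:minmod}, and set
\begin{equation}\label{eq:params}
\Lambda=e^{B\lambda},\qquad \theta=\Lambda^{-41}=e^{-\lambda D}.
\end{equation}
Then $(C_0T)^{13}\le\Lambda\le(C_0T)^{2B}$. In particular, factors such as $CL$ and $CT$ are smaller than $\Lambda$.

\subsection{Cells and Features}
Let $W=\Delta/4$. Place cuts at $b_i=iW+U_i$, where the $U_i$ are independent and uniform on $[0,W/2]$, for $-1\le i\le\lceil T/W\rceil+1$. The cells $[b_i,b_{i+1}]$ cover $[0,T]$ and have lengths between $W/2$ and $3W/2$. We first define a large set of linear measurements, called \emph{features}. They will later be mixed into $p$ channels.

\subsubsection{Cell features}
Correlation with $h$ maps the polynomials onto themselves, because the Taylor series of $H$ is nonzero. Choose polynomials $P_0,P_1$ with $\langle P_0,h_t\rangle=1$ and $\langle P_1,h_t\rangle=t$. Cell $i$ has the two waveforms $P_0(u-b_i)$ and
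\[
\theta P_1(u-b_i)+\frac{e^{-\lambda(b_{i+1}-u)}}{H(\lambda)}-\frac{e^{-\lambda(u-b_i)}}{H(-\lambda)} .
\]
Both are multiplied by a smooth cutoff with values in $[0,1]$ and with first two derivatives bounded by $C$. The cutoff is supported in the cell and equals one at distance at least $1$ from its ends.

If $t$ lies in the cell at distance at least $3/2$ from its ends, the two features of $h_t$ are exactly $1$ and
\begin{equation}\label{eq:psi}
\psi_i(t)=\theta(t-b_i)+e^{-\lambda(b_{i+1}-t)}-e^{-\lambda(t-b_i)} .
\end{equation}
We call them the \emph{amplitude} and \emph{ramp} features. On the cell we have $|\psi_i|\le C$ and $\psi_i'\ge\theta$. Within distance $11$ of its ends, $\psi_i'\ge e^{-11\lambda}$.

\subsubsection{Cut features}
By the compactness noted after \eqref{eq:equiv}, there are finite-dimensional spaces $V_0\subset V$ of smooth functions with these properties:
\begin{itemize}
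\item $V_0$ is supported in $[-6.5,6.5]$, and the projection of $h_t$ onto $V_0$ has norm at least $1/2$ for $|t|\le6$.
\item $V$ is supported in $[-8,8]$, and projection onto $V$ retains at least half the norm of every element of $\operatorname{span}(h_t,h_{t'})$, for $|t|,|t'|\le7$.
\end{itemize}
The waveforms of cut $i$ are an orthonormal basis of $V$, shifted to $b_i$.

Let $\bPhi x\in\mathbb R^M$ collect all the features, where $M\le CT$, and write $\bphi(t)=\bPhi h_t$. Only a bounded number of waveforms meet any point. By \eqref{eq:minmod},
\begin{equation}\label{eq:bounds}
\|\bPhi\|,\ \|\bphi\|,\ \|\bphi'\|,\ \|\bphi''\|\le Ce^{(B_0+1)\lambda}\le\Lambda .
\end{equation}
Also $\|\bphi(t)\|\ge1/2$ on $[0,T]$, by $V_0$ near the cuts and by the amplitude feature elsewhere.

Let $E_i\subset\mathbb R^M$ be the coordinate plane of the two features of cell $i$, and let $\mathbf v_i$ be the unit vector of its amplitude feature. If $t$ lies in cell $i$ at distance more than $9$ from all cuts, then $\bphi(t)\in E_i$.

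We call a delay \emph{outer} if it is within distance $10$ of a cut, and \emph{inner} otherwise. Separately, we call it \emph{slow} if it is at distance at least $D$ from all cuts, and \emph{fast} otherwise. By \eqref{eq:params} and \eqref{eq:psi},
\begin{equation}\label{eq:slow}
\|\bphi(t)-\mathbf v_i\|\le C\theta\quad\text{for slow $t$ in cell $i$}.
\end{equation}

\subsection{The Features Determine the Stream}
Let $z=ah_t-a'h_{t'}$ and $\zeta=\|\bPhi z\|$. We bound $\|z\|$ by considering three cases.

Suppose that one of the delays, say $t$, is within $6$ of a cut. If $t'$ is within $7$ of that cut, then $\|z\|\le2\zeta$. Otherwise $h_{t'}$ is orthogonal to the shifted copy of $V_0$. This gives $|a|\le2\zeta$, and then $|a'|\le2(\zeta+|a|\|\bphi(t)\|)$.

Suppose that both delays are farther than $6$ from the cuts and lie in different cells. The amplitude features give $|a|,|a'|\le\zeta$.

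Finally, suppose that both are farther than $6$ from the cuts and lie in the same cell $i$. Its two features give
\begin{equation}\label{eq:samecell}
|a-a'|\le\zeta,\qquad |a|\,|\psi_i(t)-\psi_i(t')|\le C\zeta .
\end{equation}
Here $|\psi_i(t)-\psi_i(t')|\ge\theta|t-t'|$. If one of the delays is outer, this difference is also at least $e^{-11\lambda}\min(1,|t-t'|)$.

Combining these cases with \eqref{eq:equiv} and \eqref{eq:bounds}, and using $\big||a|-|a'|\big|\le\|z\|$, we obtain the following.

\begin{proposition}\label{prop:pair}
Let $z=ah_t-a'h_{t'}$ and $\zeta=\|\bPhi z\|$. Then
\[
\big||a|-|a'|\big|\le\Lambda\zeta,\qquad \|z\|\le\Lambda\zeta/\theta .
\]
Unless $t$ and $t'$ are inner delays in the same cell, $\|z\|\le\Lambda\zeta$.
\end{proposition}

Now let $x,x'\in\mathcal X$ and $\rho=\|\bPhi(x'-x)\|$. Call a pulse of $x$ and a pulse of $x'$ \emph{partners} if their delays are less than $\Delta/2$ apart. Each pulse has at most one partner. So $x'-x$ splits into pairs and single pulses.

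Delays from different pieces are at least $\Delta/2$ apart, and each feature waveform is supported in an interval of length at most $3\Delta/8$. Different pieces are therefore orthogonal and affect disjoint sets of features. It follows that each piece has $\zeta\le\rho$, that a single pulse has amplitude at most $2\rho$, and that
\begin{equation}\label{eq:lower}
\|x'-x\|\le\Lambda^{42}\rho .
\end{equation}

\subsection{Admissible Streams}
We call a stream \emph{admissible} if it has the following property at every level $s>0$:
\begin{quote}
If exactly $L-k$ of its pulses have $|a_l|>s$, then at most $(k+r)/4$ of its other pulses are fast.
\end{quote}
The admissible streams form a set $\mathcal A$, which depends only on the cuts.

Fix $x\in\mathcal X$. A delay can be within $D$ of $b_i$ only if it lies in $(iW-D,\,iW+W/2+D)$. These intervals are disjoint, and each contains at most one delay of $x$. The pulses of $x$ are therefore fast independently, each with probability at most $\nu=4D/W$. Note that $32\nu=\Delta_0/\Delta\le1$.

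For each $k\ge1$, the condition concerns one fixed set of at most $k$ pulses. It fails with probability at most $2^k\nu^{j+1}$, where $j=\lfloor(k+r)/4\rfloor$. The values of $k$ with a given $j$ satisfy $\sum2^k\le16^{j+1}$. Hence
\begin{equation}\label{eq:adm}
\Pr(x\notin\mathcal A)\le\!\!\sum_{j\ge\lfloor r/4\rfloor}\!\!(16\nu)^{j+1}\le(\Delta_0/\Delta)^{1+\lfloor r/4\rfloor}.
\end{equation}

A simpler condition suffices if the amplitudes are known to have a moderate range. Let $\mathcal X'\subset\mathcal X$ consist of the streams with $\max|a_l|\le T\min|a_l|$, together with zero. Let $\mathcal A'\subset\mathcal X'$ consist of those with at most $L/4$ fast pulses. For $x\in\mathcal X'$,
\begin{equation}\label{eq:adm2}
\Pr(x\notin\mathcal A')\le2^L\nu^{L/4}\le(\Delta_0/\Delta)^{L/4}.
\end{equation}

\subsection{Covering the Competing Streams}
Fix $x$ and the cuts. We show that the differences between admissible streams and $x$ lie near a small family of subspaces of $\mathbb R^M$.

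Attach a \emph{tangent space} to each pulse of $x$. It is $E_i$ for an inner delay in cell $i$, and $\operatorname{span}(\bphi(t),\bphi'(t))$ for an outer delay $t$. Let $\mathcal U_0$ contain a single subspace, the sum of all these tangent spaces.

Let $1\le k\le L$, and suppose that $x$ has at least $L-k$ pulses. Let $x_k$ be what remains of $x$ after removing the $L-k$ pulses with the largest $|a_l|$, with ties broken in a fixed way. The family $\mathcal U_k$ consists of the subspaces spanned by
\begin{itemize}
\item the tangent spaces of those $L-k$ pulses;
\item the vector $\bPhi x_k$;
\item at most $k$ further vectors. Each is either some $\mathbf v_i$, or $\bphi(t)$ with $t\in\theta\mathbb Z\cap[0,T]$. At most $(k+r)/4$ are of the second type.
\end{itemize}
There are fewer than $\Lambda$ cells and fewer than $\Lambda^{42}$ grid points. So, for $k\ge1$,
\begin{equation}\label{eq:count}
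|\mathcal U_k|\le\Lambda^{11.5(k+r)},\qquad \dim U\le2L-k+1\quad(U\in\mathcal U_k).
\end{equation}

Let $x'\in\mathcal A$ be different from $x$, and let $\rho=\|\bPhi(x'-x)\|$. Since $x$ has at most $L$ amplitudes, there is a level $s\in[\Lambda^{21}\rho,2\Lambda^{21}\rho]$ at distance at least $\Lambda^{21}\rho/(2L+2)>\Lambda\rho$ from all their absolute values. Call a pulse \emph{strong} if its amplitude exceeds $s$ in absolute value, and \emph{weak} otherwise.

By Proposition~\ref{prop:pair}, every strong pulse of either stream has a partner, which is also strong. Let $L-k$ be the number of strong pairs. The weak part of $x$ is then $x_k$, and it is zero if $k=0$. The stream $x'$ has at most $k$ weak pulses, of which at most $(k+r)/4$ are fast. We approximate the contribution of each remaining type of pulse to $\bPhi(x'-x)$.

\subsubsection{Strong pairs}
Let $ah_t$ be a strong pulse of $x$, with partner $a'h_{t'}$. If $t$ and $t'$ are inner delays in the same cell $i$, then $a'\bphi(t')-a\bphi(t)\in E_i$. Otherwise, Proposition~\ref{prop:pair} and \eqref{eq:equiv} give
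\[
|a-a'|\le C\Lambda\rho,\qquad |t-t'|\le C\Lambda\rho/|a|<1 .
\]
If $t$ is inner, then $t'$ lies in the same cell and is farther than $9$ from the cuts. The contribution is again exactly in $E_i$. If $t$ is outer, Taylor's formula and \eqref{eq:bounds} place the contribution within
\[
|a'|\,\Lambda\,|t-t'|^2\le C\Lambda^3\rho^2/|a|\le C\Lambda^{-18}\rho
\]
of the tangent space.

\subsubsection{Weak pulses of $x'$}
Their amplitudes are at most $\Lambda^{22}\rho$. By \eqref{eq:slow}, a slow one contributes a multiple of some $\mathbf v_i$, up to an error of $C\Lambda^{-19}\rho$. For a fast one, move the delay to a neighboring grid point. By \eqref{eq:bounds}, the error is at most $\Lambda^{22}\rho\cdot\Lambda\theta=\Lambda^{-18}\rho$.

The errors add up to at most $CL\Lambda^{-18}\rho\le\Lambda^{-16}\rho$. Hence $\bPhi(x'-x)$ is within this distance of a member of $\mathcal U_k$.

The same conclusion holds for distinct $x,x'\in\mathcal A'$. Suppose first that $x\ne0$ and all its amplitudes exceed $\Lambda^{21}\rho$. Then all amplitudes of $x'$ exceed $\Lambda^{21}\rho/(2T)>2\rho$. Every pulse has a partner, and the estimate for strong pairs applies with $\mathcal U_0$. In the remaining case, all amplitudes of both streams are at most $(T\Lambda^{21}+\Lambda)\rho\le\Lambda^{22}\rho$. We then treat all pulses as weak and use $\mathcal U_L$. This proves the next proposition.

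\begin{proposition}\label{prop:cover}
Let $x'\ne x$, and suppose that $x'\in\mathcal A$ or that $x,x'\in\mathcal A'$. Then the unit vector in the direction of $\bPhi(x'-x)$ is within $\Lambda^{-16}$ of a subspace in one of the families $\mathcal U_k$.
\end{proposition}

\subsection{Mixing the Features}
Let $\bG$ be a $p\times M$ matrix of independent standard Gaussian entries, independent of the cuts. The rows of $\bG\bPhi$, restricted to $[0,T]$, span at most $p$ dimensions. Our waveforms $s_1,\dots,s_p$ are an orthonormal basis of a $p$-dimensional space containing them. For every $z\in L_2[0,T]$,
\begin{equation}\label{eq:orth}
\|\bG\bPhi z\|\le\Lambda\|\bG\|\,\|\bA z\|.
\end{equation}

Condition on the cuts, and let $U\subset\mathbb R^M$ be a fixed subspace of dimension $1\le q\le p$. The restriction of $\bG$ to $U$ is a $p\times q$ Gaussian matrix. If its least singular value is at most $\epsilon$, then some column is within $\epsilon\sqrt q$ of the span of the others. That distance is the norm of a standard Gaussian vector in dimension $p-q+1$. Bounding its density, we get
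\[
\Pr\big(\sigma_{\min}(\bG|_U)\le\epsilon\big)\le(\epsilon p^{3/2})^{p-q+1}.
\]

Take $\epsilon=4\Lambda^{-15}$, so that $\epsilon p^{3/2}\le\Lambda^{-13}$. For $U\in\mathcal U_k$ with $k\ge1$, we have $p-q+1\ge k+r$. For $U\in\mathcal U_0$, we have $p-q+1\ge r+1$. We also use the standard bound $\Pr(\|\bG\|>\sqrt p+\sqrt M+v)\le e^{-v^2/2}$ \cite{DS}. By \eqref{eq:count}, except with probability
\[
\Lambda^{-13(r+1)}+\sum_{k\ge1}\Lambda^{-1.5(k+r)}+e^{-\Lambda^2/8}\le T^{-1-r},
\]
we have $\|\bG\|\le\Lambda$, and $\sigma_{\min}(\bG|_U)>4\Lambda^{-15}$ for every $U$ in every family.

On this event, a unit vector $\mathbf z$ within $\Lambda^{-16}$ of such a $U$ satisfies
\[
\|\bG\mathbf z\|\ge4\Lambda^{-15}(1-\Lambda^{-16})-\Lambda^{-15}\ge\Lambda^{-15}.
\]
Together with Proposition~\ref{prop:cover}, \eqref{eq:lower} and \eqref{eq:orth}, this gives
\begin{equation}\label{eq:final}
\|x'-x\|\le\Lambda^{59}\,\|\bA(x'-x)\|\quad\text{for all }x'\in\mathcal A .
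\end{equation}
By continuity, \eqref{eq:final} extends to the closure of $\mathcal A$.

Given noisy samples $\mathbf y$, the decoder returns a minimizer $\hat x$ of $\|\mathbf y-\bA x'\|$ over this closure, or zero if there is none. When \eqref{eq:final} holds a minimizer exists, because minimizing sequences are bounded and bounded subsets of $\mathcal X$ are relatively compact.

If $x\in\mathcal A$ and $\mathbf y=\bA x+\be$, then $\|\bA(\hat x-x)\|\le2\|\be\|$. Hence $\|\hat x-x\|\le2\Lambda^{59}\|\be\|$. The same argument applies to $\mathcal A'$. Recalling \eqref{eq:adm}, \eqref{eq:adm2} and $\Lambda\le(C_0T)^{2B}$, we arrive at our main result.

\begin{theorem}\label{thm:random}
There are absolute constants $\beta$ and $\Delta_0$ with the following property. Let $h$ be any pulse as in Section~\ref{sec:finite}, and let $\Delta\ge\Delta_0$. There is a constant $C_0=C_0(h,\Delta)$ such that, for all $L\ge1$, $T\ge L\Delta$ and $0\le r\le L$, the random scheme above, with $2L+r$ real channels, recovers each given $x\in\mathcal X$ with amplification
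\[
\kappa=(C_0T)^\beta,
\]
except with probability
\[
(\Delta_0/\Delta)^{1+\lfloor r/4\rfloor}+T^{-1-r}.
\]
If the decoder knows that $\max|a_l|\le T\min|a_l|$, the first term may be replaced by $(\Delta_0/\Delta)^{L/4}$.
\end{theorem}

For $r=0$ the scheme works exactly at the rate of innovation. There is no conflict with Theorem~\ref{thm:fixed}: each realization is unstable on some streams, but a given stream is unlikely to be among them.

\subsection{Limits of Randomization}
The number $2L$ cannot be reduced. Suppose that a random scheme recovers each stream with positive probability. By Fubini's theorem, some realization recovers a set of streams of positive measure in the $2L$-dimensional parameter space. By \eqref{eq:pair} and \eqref{eq:equiv}, sampling is bi-Lipschitz on a subset of positive measure. Comparing dimensions gives $p\ge2L$.

A power of $R$ is also necessary. Let $p=2L$, and suppose that each stream is recovered with probability at least $1/2$. Divide a grid of spacing $\Delta$ into $L$ groups of $Q=\lfloor R\rfloor$ points, and place one unit pulse in each group. A greedy choice gives at least $(\sqrt Q/2)^L$ such streams, any two of which differ in at least $L/2$ groups. They have norm $\sqrt L$ and are at least $\sqrt L$ apart.

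Some realization recovers half of these streams. By \eqref{eq:pair}, their samples are $\sqrt L/\kappa$ apart in a ball of radius $\sqrt L$. A volume comparison gives $(1+2\kappa)^{2L}\ge\frac12(\sqrt Q/2)^L$. Therefore $1+2\kappa\ge Q^{1/4}/2$.

\section{Infinite Streams of Pulses}\label{sec:infinite}
\subsection{General Model}
Following \cite{GTE}, assume that each pulse is contained in one period. Thus
\begin{equation}\label{eq:infinite}
x(t)=\sum_{n\in\mathbb Z}x^{(n)}(t-nT),\qquad x^{(n)}\in\mathcal X .
\end{equation}
We use $2L$ mixers and integrators, and draw new waveforms independently in each period. The periods are decoded separately, so an error in one does not affect the others. Theorem~\ref{thm:random} and the strong law of large numbers give the following.

\begin{theorem}\label{thm:infinite}
Let $\Delta\ge\Delta_0$, and fix any stream \eqref{eq:infinite}. Sample it as above, at the rate $2L/T$. Almost surely, the periods that are recovered with amplification $(C_0T)^\beta$ have lower density at least $1-\Delta_0/\Delta-1/T$.
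\end{theorem}

\subsection{Complex Amplitudes and Common Delays}
Suppose now that $J$ real streams share their delays, so that $x=\sum_l\ba_lh_{t_l}$ with $\ba_l\in\mathbb R^J$. Complex amplitudes correspond to $J=2$. The shift-invariant model of \cite{GE,GTE}, observed over $J$ periods, is another example. Each sample is a real linear functional of all $J$ components, and the waveforms are orthonormal in $L_2([0,T];\mathbb R^J)$.

The signal has $(J+1)L$ degrees of freedom. A fixed scheme needs at least $2JL$ samples, even without noise. Indeed, for $2L$ given delays spaced $\Delta/2$ apart, the differences of two streams fill a linear space of dimension $2JL$.

A random scheme needs only $p=(J+1)L$ samples. We repeat the construction with $r=0$ and $\lambda_0=\ln(C_0JT^2)$. The amplitude and cut features are applied to each component. The ramp features are applied only to $\mathbf w^Tx$, where $\mathbf w$ is an independent, uniformly random unit vector.

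For fixed $\ba\neq\mathbf 0$ we have $\Pr(|\mathbf w^T\ba|<\epsilon\|\ba\|)\le\sqrt J\epsilon$. So, except with probability $1/T$, every amplitude of the given stream satisfies
\begin{equation}\label{eq:w}
|\mathbf w^T\ba_l|\ge e^{-\lambda}\|\ba_l\|.
\end{equation}
Now $\bphi(t)$ is an $M\times J$ matrix, with $\|\bphi(t)\ba\|\ge\|\ba\|/2$. Absolute values of amplitudes are replaced by norms. The proof of Theorem~\ref{thm:random} changes in three places.

\begin{enumerate}
\item The second inequality in \eqref{eq:samecell} holds with $|\mathbf w^T\ba|$ in place of $|a|$, where $\ba$ belongs to the given stream. By \eqref{eq:w} this costs a factor $e^\lambda$, which is absorbed in $\Lambda$. Proposition~\ref{prop:pair} therefore remains valid for all pairs of partners.

\item Tangent spaces have dimension at most $J+1$. For an inner delay we use the $J+1$ coordinates of its cell. For an outer delay we use the range of $\bphi(t)$ together with $\bphi'(t)\ba$. Taylor's formula now has the additional error term $(t'-t)\bphi'(t)(\ba'-\ba)$. Its norm is at most $C\Lambda^3\rho^2/\|\ba\|$, the same bound as before.

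\item Each further vector in the definition of $\mathcal U_k$ becomes a $J$-dimensional space: the amplitude coordinates of a cell, or the range of $\bphi(t)$ at a grid point. The size of $\mathcal U_k$ is unchanged. For $k\ge1$ its members have dimension at most
\[
(J+1)(L-k)+Jk+1=p-k+1 .
\]
\end{enumerate}
Since $p,M\le CJT$, the mixing step is unchanged. We obtain the following.

\begin{theorem}\label{thm:vector}
Let $\Delta\ge\Delta_0$ and $T\ge L\Delta$. There is a random scheme with exactly $(J+1)L$ real samples that recovers each given stream of at most $L$ pulses with amplitudes in $\mathbb R^J$, with amplification $(C_0JT)^{2\beta}$, except with probability $\Delta_0/\Delta+2/T$.
\end{theorem}

For complex amplitudes this is $3L$ real samples. The $2L$ complex samples of \cite{GTE} amount to $4L$ real ones, which is the minimum for fixed waveforms.

\section{Related Work}\label{sec:related}
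\subsection{Fourier Sampling and Super-Resolution}
The schemes in \cite{VMB,TEF,GTE} measure consecutive Fourier coefficients or invertible mixtures of them. For such data, Donoho \cite{Donoho} and Demanet and Nguyen \cite{DN} showed that the worst-case error is a high power of the super-resolution factor, with exponent $2L-1$ in \cite{DN}. For $2L$ coefficients this factor is of order $R$. Sharp off-grid bounds appear in \cite{BGY}, and ESPRIT attains the optimal scaling for clustered delays \cite{HL}.

These results concern one family of waveforms. Theorem~\ref{thm:fixed} gives the same exponent for every fixed real family of size $2L$. Cram\'er--Rao bounds for FRI sampling are derived in \cite{BME}. The general recovery method of \cite{ME} takes stability of the sampler as a hypothesis.

\subsection{Random Measurements}
Off-the-grid compressed sensing \cite{TBSR,PKP} and manifold embeddings \cite{EW} give robust recovery from a number of samples that exceeds the dimension by constant or logarithmic factors. For independent on-grid entries, Wu and Verd\'u \cite{WV} obtain Lipschitz decoders at every rate strictly above the information dimension. The probabilistic embedding theorem of \cite{BGS} gives almost-sure injectivity when the number of measurements strictly exceeds the dimension.

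Theorem~\ref{thm:random} has no excess samples, allows continuous delays, and bounds the amplification explicitly. Its final union bound is standard for unions of subspaces \cite{BD}. The new step is the design of the features, which makes the competing subspaces lose a dimension for each pulse that they replace.

Two other ingredients have precedents. Random cuts that rarely hit a given point are familiar from probabilistic metric partitions \cite{Bartal}. The conflict between the length of a signal curve and its immunity to gross errors goes back to Shannon \cite{Shannon}.

\subsection{Ill-Conditioned Submatrices}
Balan and Wang \cite{BW} conjectured that every real $N\times(2N-1)$ matrix has an exponentially ill-conditioned maximal square submatrix. This is known for Gaussian matrices \cite{Shmalo}, and is listed as open in \cite{Bandeira}. Theorem~\ref{thm:fixed} is an analogue for continuous delays and does not settle that conjecture. Continuity forces all the determinants to have one sign, as in the classical theory of Chebyshev systems \cite{KS}. Our estimate is based on this positivity.

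\section{Conclusion}
We have shown that no fixed real scheme is stable at the rate of innovation for high model orders. Its noise amplification grows like a power of the spacing ratio $R$ with exponent $2L-1$. Random waveforms achieve polynomial amplification at exactly the same rate, for any pulse shape in our class and with one sample per degree of freedom.

Several questions remain. The most important for applications is a polynomial-time decoder. It would also be useful to find the best exponent $\beta$ and to allow closely spaced pulses in Theorem~\ref{thm:random}. Finally, our lower bound uses exactly $2L$ real channels. It does not cover fixed schemes with a few more channels or with complex waveforms.

\end{document}
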